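\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bbm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ind}{\mathbbm 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\opnorm}[1]{\|#1\|_{\mathrm{op}}}
\newcommand{\fnorm}[1]{\|#1\|_F}
\newcommand{\rst}{r_{\mathrm{st}}}
\newcommand{\pG}{p_{\mathrm G}}

\title{A short proof of inner-product recovery for anisotropic Gaussian random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

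\begin{document}
\maketitle

\begin{abstract}
Sample $n$ points from $N(0,\Sigma)$ in $\R^d$ and join two of them when their inner product reaches a threshold. For constant edge density, Mao and Muthukumar proved that spectral truncation of the doubly centered adjacency matrix estimates the normalized inner products with mean squared error $O(d\log n/n+d/\rst^2)$, where $\rst$ is the stable rank of $\Sigma$. We give a short and elementary proof of their theorem, with the same estimator, hypotheses and rate. The original proof analyzes quadratic, cubic and higher-order random matrices separately. We bound a single integral operator, for which the Cauchy--Schwarz inequality reduces every Hermite degree above three to degree three. A leave-one-out computation then transfers the bound to the sample. No matrix concentration inequality is assumed.
\end{abstract}

\tableofcontents

\section{Introduction}

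In a random geometric graph, each vertex carries a hidden vector, and edges record which pairs of vectors are similar. Here the vectors $x_1,\dots,x_n$ are independent with law $N(0,\Sigma)$ on $\R^d$, and $i$ is adjacent to $j$ when $\ip{x_i}{x_j}\ge\zeta$. The recovery problem asks for an estimate of the Gram matrix of these vectors, up to scale, from the graph alone.

Testing for the presence of such geometry is studied in \cite{BDER16} and, for anisotropic points, in \cite{EM20,BBH24}. For isotropic points, Li and Schramm \cite{LS23} and Fernandez and Zhu \cite{FZ26} give spectral recovery guarantees, while Mao and Zhang \cite{MZ24} rule out recovery when $d\gtrsim n$. Mao and Muthukumar \cite{MM26} treat a general covariance. They obtain the mean squared error $O(d\log n/n+d/\rst^2)$, where $\rst=\tr(\Sigma^2)/\opnorm{\Sigma}^2$. Theirs is the only earlier proof of this result that we know of.

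\paragraph{Spectral estimators.}
Once its row and column means are removed, the adjacency matrix is a multiple of the centered Gram matrix plus noise. The work lies in bounding the operator norm of the noise. For isotropic points one can use spherical harmonics \cite{FZ26}, but a general $\Sigma$ lacks the necessary symmetry. In \cite{MM26} the noise is split into a quadratic matrix, a cubic matrix and a residual. These are handled, respectively, by a self-bounding argument, by a computation with Wick tensors, and by entrywise estimates on a correlation matrix. That proof has twenty auxiliary statements. It draws on decoupling for $U$-statistics, hypercontractivity, and the matrix Khintchine, Rosenthal and Hanson--Wright inequalities.

\paragraph{Main contributions.}
We prove the same theorem without splitting the noise matrix, and without the tools just listed. There are two steps.

First, the integral operator of the noise kernel has norm $O(1/\rst)$ (Proposition~\ref{prop:operator}). We apply the operator to a fixed test function, so that only scalar random variables appear. One pointwise inequality then reduces the bound to second and fourth moments of Gaussian polynomials of degree at most three. This replaces all three matrix analyses of \cite{MM26} and is the main simplification.

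Second, the norm of a sampled kernel matrix is controlled by that of its integral operator (Proposition~\ref{prop:sampling}). This uses a moment inequality for sums of rank-one operators twice. We prove the inequality directly by removing one summand.

\paragraph{Related work.}
The theorem and the estimator are due to \cite{MM26}. We also follow that paper in passing from operator to Frobenius norm and in treating the edge density by bounded differences. Expanding the kernel after conditioning on one endpoint appears there too, in the analysis of the residual.

Separating an operator estimate from a sampling estimate is the plan of \cite{FZ26} in the isotropic case, which builds on the decoupling method of Kaushik, Romberg and Muthukumar \cite{KRM25}. Our sampling step has the pattern familiar from random submatrices: decouple by a random partition \cite{BT87}, then sample rows and columns in turn \cite{RV07,Tro08}. Lemma~\ref{lem:rankone} is a moment form of Rudelson's inequality \cite{Rud99}, for which other elementary approaches are known \cite{Oli10,MJCFT14}. Its proof below is modeled on the classical one for sums of nonnegative scalars \cite{Ros70}. The reduction to degree three is a tensor form of Schur's bound for Hadamard products, which has been used for kernel matrices in, for example, \cite{GMMM20}.

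\paragraph{Organization.}
Section~\ref{sec:setting} fixes the model and lists the textbook facts we use. Section~\ref{sec:results} states the theorem and sketches the argument. Section~\ref{sec:proof} derives the theorem from the estimates proved in Section~\ref{sec:lemmas}.

\paragraph{Notation.}
We write $\norm{\cdot}$ for Euclidean and Hilbert space norms, $\opnorm{\cdot}$ for the operator norm, and $\norm{Y}_{L^q}=(\E|Y|^q)^{1/q}$. For a matrix or tensor $U$, the quantity $\fnorm{U}^2$ is the sum of the squared entries. If $U$ has order $j$, then $U[v]:=\ip{U}{v^{\otimes j}}$. The standard normal density and upper tail are $\varphi$ and $\bar\Phi$. The letter $C$ stands for absolute constants, and $C_t,c_t$ for positive constants that depend only on the interval in Theorem~\ref{thm:main}. Their values may differ between occurrences.

\section{Setting and preliminaries}
\label{sec:setting}

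\subsection{Anisotropic random geometric graphs}

Let $\Sigma\in\R^{d\times d}$ be positive definite, let $\tau_2:=\tr(\Sigma^2)$, and let $X\in\R^{n\times d}$ have independent rows $x_1,\dots,x_n$ with law $\nu:=N(0,\Sigma)$. The adjacency matrix $A$ has zero diagonal and
\[
A_{ij}=\ind\{\ip{x_i}{x_j}\ge\zeta\},\qquad i\ne j.
\]
Put $t:=\zeta/\sqrt{\tau_2}$ and $p:=\E A_{12}$. The matrix to be estimated is $G:=XX^\top/\sqrt{\tau_2}$.

Multiplying $\Sigma$ and $\zeta$ by a common positive factor changes neither $t$, nor $\rst$, nor the law of $(A,G)$. \emph{All proofs therefore assume $\tau_2=1$.} With $\mu:=\opnorm{\Sigma}$, we then have
\begin{equation}
\label{eq:basic}
\mu^2=1/\rst,\qquad \mu^2\le1\le d\mu^2,\qquad \tr\Sigma\le\sqrt d,\qquad \fnorm{\Sigma^2}\le\mu .
\end{equation}

\subsection{Standard tools}

Besides Weyl's eigenvalue inequalities and Gaussian integration by parts, we use three textbook facts.

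\paragraph{Gaussian Poincar\'e inequality.}
If $v\sim N(0,\Lambda)$ and $F$ is a polynomial, then $\Var F(v)\le\opnorm{\Lambda}\,\E\norm{\nabla F(v)}^2$ \cite[Theorem~3.20]{BLM13}.

\paragraph{Bounded differences.}
Let $Y$ be a function of $n$ independent variables that moves by at most $\delta$ when any one of them is changed. Then $\Pp\{|Y-\E Y|>s\}\le2\exp(-2s^2/(n\delta^2))$ for $s>0$ \cite[Theorem~6.2]{BLM13}.

\paragraph{Hermite basis.}
Define polynomials $h_j$ by $e^{sz-s^2/2}=\sum_{j\ge0}s^jh_j(z)/\sqrt{j!}$. The products $h_\alpha(w)=\prod_ih_{\alpha_i}(w_i)$ form an orthonormal basis of $L^2(N(0,I_d))$ \cite[Section~11.2]{OD14}. Multiplying generating functions shows that, for a unit vector $u$,
\begin{equation}
\label{eq:addition}
h_j(\ip uw)=\sum_{|\alpha|=j}\binom j\alpha^{1/2}u^\alpha h_\alpha(w).
\end{equation}

\section{Main results}
\label{sec:results}

\subsection{The double-centered estimator}

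We recall the estimator of \cite{MM26}. Let $\hat p_0:=\binom n2^{-1}\sum_{i<j}A_{ij}$, and let $\hat p$ be the point of $[n^{-2},1-n^{-2}]$ closest to $\hat p_0$. Set
\[
\beta:=\varphi(t),\qquad
\hat\beta:=\varphi(\bar\Phi^{-1}(\hat p)),\qquad
H:=I_n-\tfrac1n\one\one^\top,\qquad
B:=H(A+\hat pI_n)H,
\]
where $\one$ is the vector of ones. For a symmetric matrix, let $\Pi_d^+$ replace the $d$ largest eigenvalues by their positive parts and all other eigenvalues by zero. The estimator is
\[
\hat S_d:=\Pi_d^+(B/\hat\beta)=\hat\beta^{-1}\,\Pi_d^+(B).
\]

\subsection{Inner-product recovery guarantee}

\begin{theorem}[{\cite[Theorem~1]{MM26}}]
\label{thm:main}
Let $t$ range over a fixed compact interval. There exist $C_t,c_t>0$ and $n_0$, determined by the interval, such that whenever $n\ge n_0$ and $(d\log n)/n+d/\rst^2\le c_t$,
\[
\E\left[\frac1{n^2}\Bigl\|\hat S_d-\frac{XX^\top}{\sqrt{\tau_2}}\Bigr\|_F^2\right]
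\le C_t\left(\frac{d\log n}{n}+\frac d{\rst^2}\right).
\]
\end{theorem}

\subsection{Proof sketch}

Let $x,y\sim\nu$ be independent of each other and of the sample, and put $m(x):=\Pp_y\{\ip xy\ge t\}$. Define the \emph{noise kernel} and its integral operator on $L^2(\nu)$ by
\begin{equation}
\label{eq:kernel}
\begin{aligned}
k(x,y)&:=\ind\{\ip xy\ge t\}-\beta\ip xy-m(x)-m(y)+p,\\
(Tf)(x)&:=\E_y[k(x,y)f(y)].
\end{aligned}
\end{equation}
Up to a diagonal term, $B-\beta HGH$ is the double centering of the matrix $(k(x_i,x_j))_{i\ne j}$. The sampling step bounds the norm of this matrix by about $n\opnorm T+\sqrt{n\log n}$, and passing to the Frobenius norm costs a factor of order $\sqrt d$. So the theorem comes down to $\opnorm T\le C\mu^2$.

To see why this holds, put $v=\Sigma^{1/2}x$, a vector of length $1+O(\mu)$. For a centered unit vector $f\in L^2(\nu)$, the function $Tf$ is, up to an additive constant, a series in homogeneous forms $U_j[v/\norm v]$ with $\sum_j\fnorm{U_j}^2=1$. The forms of degrees one and two have size $O(\mu)$, so freezing their coefficients at $\norm v=1$ costs $O(\mu^2)$. After this, the linear term cancels by the choice of $\beta$. The quadratic term has standard deviation $O(\mu^2)$, and centering removes its mean. A cubic form has size $O(\mu^2)$ by the Poincar\'e inequality. Finally, on the unit sphere, a form of any higher degree is dominated by its cubic slices.

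\section{Proof of the main result}
\label{sec:proof}

Write $S:=HGH$ for the centered Gram matrix.

\subsection{Operator-norm denoising error}

\begin{proposition}
\label{prop:denoising}
For $n\ge3$, $d\le n$ and any $t\in\R$,
\[
\E\opnorm{B-\beta S}^2\le C(n\log n+n^2\mu^4).
\]
\end{proposition}

\begin{proof}
Let $q:=\lceil\log n\rceil$ and $K_{ij}:=k(x_i,x_j)\ind\{i\ne j\}$. Let $D$ be diagonal with $D_{ii}:=\hat p+p-2m(x_i)-\beta\norm{x_i}^2$. For all $i,j$, including $i=j$,
\[
(A+\hat pI_n-\beta G)_{ij}=(K+D)_{ij}+m(x_i)+m(x_j)-p .
\]
Since $H\one=0$, it follows that $B-\beta S=H(K+D)H$, so it suffices to bound $D$ and $K$.

We have $\opnorm D\le2+\max_i\norm{x_i}^2$. By Jensen's inequality, Lemma~\ref{lem:gaussian}(a) and \eqref{eq:basic},
\[
\E\max_i\norm{x_i}^4\le\bigl(n\,\E\norm{x_1}^{2q}\bigr)^{2/q}\le e^2(\sqrt d+2q)^2\le Cn .
\]

Next, $k(x,y)^2\le8+2\ip xy^2$. Given $y$, the sum $\sum_i\ip{x_i}y^2$ is $\norm{\Sigma^{1/2}y}^2$ times a $\chi^2_n$ variable, and $\Sigma^{1/2}y\sim N(0,\Sigma^2)$. Applying Lemma~\ref{lem:gaussian}(a) to each factor gives
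\[
L:=\Bigl\|\sum_{i=1}^nk(x_i,y)^2\Bigr\|_{L^q}\le8n+2(1+2q\mu^2)(n+2q)\le Cn(1+q\mu^2).
\]
Propositions~\ref{prop:sampling} and~\ref{prop:operator} now yield
\[
\E\opnorm K^2\le C\bigl(n^2\opnorm T^2+qL\bigr)\le C(n^2\mu^4+nq+nq^2\mu^2).
\]
The last term is absorbed because $nq^2\mu^2\le n^2\mu^4+q^4$ and $q^4\le Cn$.
\end{proof}

\subsection{Frobenius recovery from spectral truncation}

Put $\varepsilon:=\opnorm{B-\beta S}$. The matrix $\beta S$ is positive semidefinite of rank at most $d$. By Weyl's inequalities, no eigenvalue of $B$ is below $-\varepsilon$, and at most $d$ exceed $\varepsilon$. Hence $\opnorm{\Pi_d^+(B)-B}\le\varepsilon$. Thus $\Pi_d^+(B)-\beta S$ has operator norm at most $2\varepsilon$ and rank at most $2d$, which gives
\begin{equation}
\label{eq:truncation}
\fnorm{\Pi_d^+(B)-\beta S}^2\le8d\,\opnorm{B-\beta S}^2 .
\end{equation}

\subsection{From centered to uncentered recovery}

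With $J:=I_n-H$ we have $G-S=JG+HGJ$, so $\fnorm{G-S}\le2\fnorm{GJ}=2\norm{G\one}/\sqrt n$. Consequently
\begin{equation}
\label{eq:centering}
\E\fnorm{G-S}^2\le4\,\E\Bigl(\sum_{j=1}^n\ip{x_1}{x_j}\Bigr)^2
=4\bigl(\E\norm{x_1}^4+n-1\bigr)\le4(d+n+1),
\end{equation}
where we used $\E\norm{x_1}^4=(\tr\Sigma)^2+2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $c_t\le1$ and $n_0\ge3$, so that $d\le n$. By \eqref{eq:basic} we have $\mu^2\le d\mu^4=d/\rst^2\le c_t$. Hence Lemma~\ref{lem:density} applies if $c_t$ is small and $n_0$ is large. Write
\[
\hat S_d-G=\beta^{-1}\bigl(\Pi_d^+(B)-\beta S\bigr)+(\hat\beta^{-1}-\beta^{-1})\,\Pi_d^+(B)+(S-G).
\]
For the first term, use $\beta^{-1}\le C_t$, \eqref{eq:truncation} and Proposition~\ref{prop:denoising}. For the second, use $\fnorm{\Pi_d^+(B)}\le\fnorm{A+\hat pI_n}\le n$ and Lemma~\ref{lem:density}. For the third, use \eqref{eq:centering}. Together these give
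\[
\frac1{n^2}\E\fnorm{\hat S_d-G}^2
\le C_t\Bigl(\frac{d\log n}n+d\mu^4\Bigr)+C_t\Bigl(\frac1n+\mu^2\Bigr)+\frac Cn .
\]
As $\mu^2\le d\mu^4=d/\rst^2$, the theorem follows.
\end{proof}

\section{Technical lemmas}
\label{sec:lemmas}

\subsection{Moments of Gaussian polynomials}

\begin{lemma}
\label{lem:gaussian}
\textup{(a)} If $g\sim N(0,\Lambda)$ and $q\ge1$ is an integer, then $\E\norm g^{2q}\le(\tr\Lambda+2q\opnorm\Lambda)^q$.

\textup{(b)} Let $v\sim N(0,\Sigma^2)$. For $j=1,2,3$, let $U_j$ be a symmetric tensor of order $j$ with $\fnorm{U_j}\le1$. Then each of
\[
\E(\norm v-1)^4,\qquad \E\,U_1[v]^4,\qquad \E\,U_2[v]^4,\qquad \Var U_2[v],\qquad \E\,U_3[v]^2
\]
is at most $C\mu^4$.
\end{lemma}

\begin{proof}
(a) Gaussian integration by parts gives
\[
\E\norm g^{2q}=\tr\Lambda\;\E\norm g^{2q-2}+(2q-2)\,\E\bigl[\ip g{\Lambda g}\norm g^{2q-4}\bigr]
\le(\tr\Lambda+2q\opnorm\Lambda)\,\E\norm g^{2q-2},
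\]
and the claim follows by induction.

(b) The variable $U_1[v]$ is a centered Gaussian with variance at most $\mu^2$, which gives the second bound.

For a symmetric matrix $U$, the variable $U[v]-\tr(\Sigma^2U)$ has the law of $\sum_i\lambda_i(g_i^2-1)$, where the $\lambda_i$ are the eigenvalues of $\Sigma U\Sigma$ and the $g_i$ are independent standard Gaussians. Its second moment is $2\fnorm{\Sigma U\Sigma}^2$, and its fourth moment is
\[
60\sum_i\lambda_i^4+12\sum_{i\ne j}\lambda_i^2\lambda_j^2\le60\fnorm{\Sigma U\Sigma}^4 .
\]
Taking $U=I_d$ gives the first bound, because $|\norm v-1|\le|\norm v^2-1|$ and $\fnorm{\Sigma^2}\le\mu$. Taking $U=U_2$ gives the third and fourth, because $\fnorm{\Sigma U_2\Sigma}\le\mu^2\le\mu$ and $|\tr(\Sigma^2U_2)|\le\fnorm{\Sigma^2}\le\mu$.

Finally, $U_3[v]$ is odd in $v$, so it has mean zero. Its $i$th partial derivative is $3U_{3,i}[v]$, where $U_{3,i}$ is the matrix obtained by fixing the first index to be $i$. The Poincar\'e inequality and the third bound, rescaled, give
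\[
\E\,U_3[v]^2\le9\mu^2\sum_i\E\,U_{3,i}[v]^2\le C\mu^4\sum_i\fnorm{U_{3,i}}^2\le C\mu^4 .\qedhere
\]
\end{proof}

\subsection{Kernel matrix bounds}

Nothing in this subsection is specific to Gaussian data. For a vector $a$ in a Hilbert space, $a\otimes a$ denotes the operator $f\mapsto\ip af a$.

\begin{lemma}
\label{lem:rankone}
Let $q\ge2$ be an integer, and let $a_1,\dots,a_n$ be i.i.d.\ vectors in a separable real Hilbert space. Suppose that $\E\norm{a_1}^{2q}<\infty$ and that $\E\ip{a_1}f^2\le\kappa$ for every unit vector $f$. Then $W:=\sum_ia_i\otimes a_i$ satisfies
\[
\E\opnorm W^q\le\E\tr W^q\le n\bigl[(6n\kappa)^q+q^q\,\E\norm{a_1}^{2q}\bigr].
\]
\end{lemma}

\begin{proof}
Put $\ell:=q-1$, $a:=a_n$ and $V:=W-a\otimes a$. We first prove the deterministic inequality
\begin{equation}
\label{eq:loo}
\ip a{W^\ell a}\le3\ip a{V^\ell a}+q^\ell\norm a^{2q}.
\end{equation}
We may assume $a\ne0$. Let $u:=a/\norm a$, $\rho:=\ip u{W^\ell u}^{1/\ell}>0$ and $\rho_0:=\ip u{V^\ell u}^{1/\ell}$. For $0\le j\le\ell$, Jensen's inequality in an eigenbasis gives $0\le\ip u{W^ju}\le\rho^j$ and $0\le\ip u{V^ju}\le\rho_0^j$. From the identity $W^\ell-V^\ell=\sum_{j=0}^{\ell-1}W^j(a\otimes a)V^{\ell-1-j}$ we obtain
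\[
\rho^\ell-\rho_0^\ell
=\norm a^2\sum_{j=0}^{\ell-1}\ip u{W^ju}\ip u{V^{\ell-1-j}u}
\le\norm a^2\sum_{j=0}^{\ell-1}\rho^j\rho_0^{\ell-1-j}.
\]
Dividing by the last sum gives $\rho-\rho_0\le\norm a^2$. If $\norm a^2\le\rho_0/\ell$, then $\rho^\ell\le(1+1/\ell)^\ell\rho_0^\ell\le3\rho_0^\ell$. Otherwise $\rho\le q\norm a^2$. In either case \eqref{eq:loo} holds.

Since $a$ is independent of $V$ and $0\preceq V\preceq W$, we have $\E\ip a{V^\ell a}\le\kappa\,\E\tr V^\ell\le\kappa\,\E\tr W^\ell$. By exchangeability and \eqref{eq:loo},
\[
\E\tr W^q=n\,\E\ip a{W^\ell a}\le3n\kappa\,\E\tr W^{q-1}+nq^{q-1}\E\norm a^{2q}.
\]
The operator $W$ has at most $n$ nonzero eigenvalues $\lambda$, and each satisfies $6n\kappa\lambda^{q-1}\le\lambda^q+(6n\kappa)^q$. So the first term on the right is at most $\frac12\E\tr W^q+\frac n2(6n\kappa)^q$. As $\E\tr W^q\le\E(\sum_i\norm{a_i}^2)^q<\infty$, we may rearrange, and $2q^{q-1}\le q^q$ gives the result.
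\end{proof}

\begin{proposition}
\label{prop:sampling}
Let $n\ge3$ and $q:=\lceil\log n\rceil$, and let $x_1,\dots,x_n,y$ be i.i.d.\ with any law $\nu$ on $\R^d$. Let $k$ be a symmetric measurable kernel with $L:=\norm{\sum_ik(x_i,y)^2}_{L^q}<\infty$, and let $T$ be its integral operator on $L^2(\nu)$. Then the matrix $K_{ij}:=k(x_i,x_j)\ind\{i\ne j\}$ satisfies
\[
\E\opnorm K^2\le C\bigl(n^2\opnorm T^2+qL\bigr).
\]
\end{proposition}

\begin{proof}
Let $y_1,\dots,y_n$ be a second, independent sample, and put $M_{ij}:=k(x_i,y_j)$ for all $i,j$. Let $P$ be an independent diagonal matrix with i.i.d.\ uniform $\{0,1\}$ diagonal entries. Since $K$ has zero diagonal, $K=4\,\E_P[PK(I_n-P)]$. For fixed $P$, the rows and columns kept in $PK(I_n-P)$ involve disjoint sets of points, so this matrix has the law of $PM(I_n-P)$. By Jensen's inequality,
\[
\E\opnorm K^2\le16\,\E\opnorm M^2 .
\]

Given $x_1,\dots,x_n$, the columns of $M$ are i.i.d.\ with second moment matrix $\Gamma_{ij}:=\E_y[k(x_i,y)k(x_j,y)]$. Apply Lemma~\ref{lem:rankone} to them with $\kappa=\opnorm\Gamma$, and average over the $x_i$:
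\[
\E\opnorm M^{2q}\le n\bigl[(6n)^q\,\E\opnorm\Gamma^q+(qL)^q\bigr].
\]
Now $\Gamma$ is the Gram matrix of the i.i.d.\ vectors $a_i:=k(x_i,\cdot)\in L^2(\nu)$, so $\opnorm\Gamma=\opnorm{\sum_ia_i\otimes a_i}$. For a unit vector $f$ we have $\E\ip{a_1}f^2=\norm{Tf}^2\le\opnorm T^2$. Also, $n\norm{a_1}^2$ has the law of $\E[\sum_ik(x_i,y)^2\mid y]$, whose $L^q$ norm is at most $L$. A second use of Lemma~\ref{lem:rankone} gives
\[
\E\opnorm\Gamma^q\le n\bigl[(6n\opnorm T^2)^q+(qL/n)^q\bigr].
\]
Therefore $\E\opnorm M^{2q}\le n^2(36n^2\opnorm T^2+7qL)^q$. Taking $q$th roots and using $n^{2/q}\le e^2$ finishes the proof.
\end{proof}

\subsection{All Hermite terms at once}

For $g\sim N(0,1)$, let $c_j(s):=\E[\ind\{g\ge s\}h_j(g)]$. Then $\sum_jc_j(s)^2\le1$ for every $s$, and
\[
c_0(s)=\bar\Phi(s),\qquad c_1(s)=\varphi(s),\qquad c_2(s)=s\varphi(s)/\sqrt2 .
\]
For $j\in\{0,1,2\}$ and $\sigma>0$, put $b_j(\sigma):=\sigma^{-j}c_j(t/\sigma)$, and note that $b_1(1)=\beta$. With $s=t/\sigma$ we have $b_j'(\sigma)=-\sigma^{-j-1}\bigl(jc_j(s)+sc_j'(s)\bigr)$. The last factor is bounded over $s\in\R$, so
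\begin{equation}
\label{eq:lipschitz}
|b_j(\sigma)-b_j(1)|\le C|\sigma-1|\qquad\text{for }\sigma\ge\tfrac12,\quad j\in\{0,1,2\}.
\end{equation}

\begin{proposition}
\label{prop:operator}
For every $t\in\R$, the operator $T$ in \eqref{eq:kernel} satisfies $\opnorm T\le C\mu^2$.
\end{proposition}

\begin{proof}
Since $T$ annihilates constants, it suffices to bound $\norm{Tf}$ when $\E f(y)=0$ and $\E f(y)^2=1$. Define
\[
F(x):=\E_y\bigl[\bigl(\ind\{\ip xy\ge t\}-\beta\ip xy\bigr)f(y)\bigr].
\]
Then $Tf=F-\E[m(y)f(y)]=F-\E F(x)$, so we must show that $\Var F(x)\le C\mu^4$.

\medskip\noindent\emph{Expansion.}
Write $y=\Sigma^{1/2}w$ with $w\sim N(0,I_d)$, and put
\[
v:=\Sigma^{1/2}x\sim N(0,\Sigma^2),\qquad \sigma:=\norm v,\qquad u:=v/\sigma,
\]
so that $\ip xy=\sigma\ip uw$. Let $U_j$ be the symmetric tensor of order $j$ whose entry at $(i_1,\dots,i_j)$ is $\binom j\alpha^{-1/2}\E[f(y)h_\alpha(w)]$, where $\alpha_i$ counts the occurrences of $i$ among $i_1,\dots,i_j$. Each $\alpha$ accounts for $\binom j\alpha$ entries. Parseval's identity and \eqref{eq:addition} therefore give
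\[
U_0=0,\qquad \sum_{j\ge1}\fnorm{U_j}^2=1,\qquad \E_y\bigl[f(y)h_j(\ip uw)\bigr]=U_j[u].
\]
For fixed $x\ne0$, the variable $\ip uw$ is standard Gaussian, so $\ind\{\ip xy\ge t\}=\sum_jc_j(t/\sigma)h_j(\ip uw)$ with convergence in $L^2$ of $w$. Taking the inner product with $f$ yields $F(x)=\sum_{j\ge1}c_j(t/\sigma)U_j[u]-\beta U_1[v]$. Equivalently,
\begin{equation}
\label{eq:remainder}
R:=F(x)-b_2(1)U_2[v]=\sum_{j=1}^2\bigl(b_j(\sigma)-b_j(1)\bigr)U_j[v]+\sum_{j\ge3}c_j(t/\sigma)U_j[u].
\end{equation}

\medskip\noindent\emph{Reduction to degree three.}
For $j\ge3$ and $I\in\{1,\dots,d\}^{j-3}$, let $U_{j,I}$ be the symmetric tensor of order three obtained by fixing the first $j-3$ indices of $U_j$ to be $I$. Then $U_j[u]=\sum_I(u^{\otimes(j-3)})_I\,U_{j,I}[u]$, and $u^{\otimes(j-3)}$ has norm one. The Cauchy--Schwarz inequality, first in $j$ and then in $I$, gives
\begin{equation}
\label{eq:slices}
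\Bigl(\sum_{j\ge3}c_j(t/\sigma)U_j[u]\Bigr)^2
\le\sum_{j\ge3}U_j[u]^2
\le\sum_{j\ge3}\sum_IU_{j,I}[u]^2
=\sigma^{-6}\sum_{j\ge3}\sum_IU_{j,I}[v]^2 .
\end{equation}

\medskip\noindent\emph{A pointwise bound.}
We claim that
\begin{equation}
\label{eq:pointwise}
R^2\le C\Bigl((\sigma-1)^4+U_1[v]^4+U_2[v]^4+\sum_{j\ge3}\sum_IU_{j,I}[v]^2\Bigr).
\end{equation}
If $\sigma\ge\frac12$, insert \eqref{eq:lipschitz} and \eqref{eq:slices} into \eqref{eq:remainder}, and use $2(\sigma-1)^2U_j[v]^2\le(\sigma-1)^4+U_j[v]^4$. If $\sigma<\frac12$, the definition of $F$ gives $|F(x)|\le1+\sigma$, while $|b_2(1)U_2[v]|\le\sigma^2$. In that case $|R|\le2\le8(\sigma-1)^2$, and \eqref{eq:pointwise} holds again.

Take expectations in \eqref{eq:pointwise} and apply Lemma~\ref{lem:gaussian}(b). By homogeneity $\E\,U_{j,I}[v]^2\le C\mu^4\fnorm{U_{j,I}}^2$, and $\sum_{j\ge3}\sum_I\fnorm{U_{j,I}}^2\le1$. Hence $\E R^2\le C\mu^4$. Since $|b_2(1)|\le1$, the same lemma gives
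\[
\Var F(x)\le2\,\E R^2+2\Var U_2[v]\le C\mu^4 .\qedhere
\]
\end{proof}

\subsection{Edge density estimation}

\begin{lemma}
\label{lem:density}
Let $t$ range over a fixed compact interval. If $\mu$ is small enough and $n$ is large enough, in terms of this interval only, then
\[
\E(\hat\beta^{-1}-\beta^{-1})^2\le C_t(n^{-1}+\mu^2).
\]
\end{lemma}

\begin{proof}
Let $\pG:=\bar\Phi(t)=b_0(1)$. Conditioning on $x$ shows that $p=\E b_0(\sigma)$ with $\sigma=\norm{\Sigma^{1/2}x}$. Since $0\le b_0\le1$, the case $j=0$ of \eqref{eq:lipschitz} extends to all $\sigma>0$. Lemma~\ref{lem:gaussian}(b) then gives $|p-\pG|\le C\mu$, and so
\[
|\hat p-\pG|\le|\hat p_0-p|+n^{-2}+C\mu .
\]
We have $\E\hat p_0=p$, and changing one $x_i$ moves $\hat p_0$ by at most $2/n$. Hence $\Pp\{|\hat p_0-p|>s\}\le2e^{-ns^2/2}$. Choose $\delta>0$ such that $\pG\in[2\delta,1-2\delta]$ for all $t$ in the interval, and suppose that $n^{-2}+C\mu\le\delta/2$. Then
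\[
\E(\hat p-\pG)^2\le C(n^{-1}+\mu^2),\qquad \Pp\{|\hat p-\pG|>\delta\}\le2e^{-n\delta^2/8}.
\]

Put $\psi(s):=1/\varphi(\bar\Phi^{-1}(s))$, so that $\hat\beta^{-1}=\psi(\hat p)$ and $\beta^{-1}=\psi(\pG)$. This function is smooth on $(0,1)$, hence $C_t$-Lipschitz on $[\delta,1-\delta]$. The bound $\bar\Phi(|z|)\le e^{-z^2/2}$ gives $\psi(s)\le\sqrt{2\pi}/\min\{s,1-s\}$, so $\psi(\hat p)\le\sqrt{2\pi}\,n^2$ always. Splitting according to whether $|\hat p-\pG|\le\delta$, we conclude that
\[
\E(\hat\beta^{-1}-\beta^{-1})^2\le C_t\,\E(\hat p-\pG)^2+C_tn^4e^{-n\delta^2/8}\le C_t(n^{-1}+\mu^2).\qedhere
\]
\end{proof}

\begin{thebibliography}{GMMM20}

\bibitem[BBH24]{BBH24}
M.~Brennan, G.~Bresler, and B.~Huang.
Threshold for detecting high dimensional geometry in anisotropic random geometric graphs.
\emph{Random Structures \& Algorithms}, 64, 2024.

\bibitem[BDER16]{BDER16}
S.~Bubeck, J.~Ding, R.~Eldan, and M.~Z. R\'acz.
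Testing for high-dimensional geometry in random graphs.
\emph{Random Structures \& Algorithms}, 49(3):503--532, 2016.

\bibitem[BLM13]{BLM13}
S.~Boucheron, G.~Lugosi, and P.~Massart.
\emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}.
Oxford University Press, 2013.

\bibitem[BT87]{BT87}
J.~Bourgain and L.~Tzafriri.
Invertibility of ``large'' submatrices with applications to the geometry of Banach spaces and harmonic analysis.
\emph{Israel Journal of Mathematics}, 57:137--224, 1987.

\bibitem[EM20]{EM20}
R.~Eldan and D.~Mikulincer.
Information and dimensionality of anisotropic random geometric graphs.
In \emph{Geometric Aspects of Functional Analysis}. Springer, 2020.

\bibitem[FZ26]{FZ26}
M.~Fernandez~V and Y.~Zhu.
Spectral concentration and recovery in sparse high-dimensional random geometric graphs.
arXiv:2607.14304, 2026.

\bibitem[GMMM20]{GMMM20}
B.~Ghorbani, S.~Mei, T.~Misiakiewicz, and A.~Montanari.
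When do neural networks outperform kernel methods?
arXiv:2006.13409, 2020.

\bibitem[KRM25]{KRM25}
C.~Kaushik, J.~Romberg, and V.~Muthukumar.
A general technique for approximating high-dimensional empirical kernel matrices.
arXiv:2511.03892, 2025.

\bibitem[LS23]{LS23}
S.~Li and T.~Schramm.
Spectral clustering in the Gaussian mixture block model.
arXiv:2305.00979, 2023.

\bibitem[MJC$^+$14]{MJCFT14}
L.~Mackey, M.~I. Jordan, R.~Y. Chen, B.~Farrell, and J.~A. Tropp.
Matrix concentration inequalities via the method of exchangeable pairs.
\emph{Annals of Probability}, 42(3):906--945, 2014.

\bibitem[MM26]{MM26}
C.~Mao and V.~Muthukumar.
Recovery of latent inner products from an anisotropic Gaussian random geometric graph.
arXiv:2607.23723, 2026.

\bibitem[MZ24]{MZ24}
C.~Mao and S.~Zhang.
Impossibility of latent inner product recovery via rate distortion.
In \emph{Allerton Conference on Communication, Control, and Computing}, 2024.

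\bibitem[O'D14]{OD14}
R.~O'Donnell.
\emph{Analysis of Boolean Functions}.
Cambridge University Press, 2014.

\bibitem[Oli10]{Oli10}
R.~I. Oliveira.
Sums of random Hermitian matrices and an inequality by Rudelson.
\emph{Electronic Communications in Probability}, 15:203--212, 2010.

\bibitem[Ros70]{Ros70}
H.~P. Rosenthal.
On the subspaces of $L^p$ ($p>2$) spanned by sequences of independent random variables.
\emph{Israel Journal of Mathematics}, 8:273--303, 1970.

\bibitem[Rud99]{Rud99}
M.~Rudelson.
Random vectors in the isotropic position.
\emph{Journal of Functional Analysis}, 164(1):60--72, 1999.

\bibitem[RV07]{RV07}
M.~Rudelson and R.~Vershynin.
Sampling from large matrices: an approach through geometric functional analysis.
\emph{Journal of the ACM}, 54(4), 2007.

\bibitem[Tro08]{Tro08}
J.~A. Tropp.
The random paving property for uniformly bounded matrices.
\emph{Studia Mathematica}, 185(1):67--82, 2008.

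\end{thebibliography}

\end{document}
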